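# Optimal Private Shadows with Quantum Local Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A private shadow protocol privatizes each copy of a $d$-dimensional state before the observables of interest are chosen. The goal is to estimate $M$ observables with $\operatorname{Tr}[O_i^2]\le B$ to accuracy $\beta$, with failure probability $\eta$. Put $L=\ln(M/\eta)$. Under $(\varepsilon,\delta)$-quantum local differential privacy with $\varepsilon\le1$, the protocol of Nuradha, Bhalerao and Leditzky uses order $BL/\beta^2$ copies times a privacy factor $\min\{d^2/\varepsilon^2,1/\delta^2\}$. We determine the optimal factor for mechanisms with classical outputs, for every $\varepsilon>0$, every $\delta\in[0,1]$ and every $M\le 2^d$. For $\varepsilon\le1$ it is $\Theta(\min\{d/\varepsilon^2,\ \ln(e/\delta)/\varepsilon^2,\ 1/\delta\})$. A positive $\delta$ therefore removes the dimension at a logarithmic price, whereas pure privacy costs a factor $d$. We then show that quantum outputs remove the dimension under pure privacy too. For $\varepsilon\le 1$, a channel that sends $\log_2d+O(1)$ qubits and a classical label needs only $O(BL(1+\varepsilon L)/(\varepsilon\beta)^2)$ copies. When $\varepsilon\le1/L$, this is optimal among all $\varepsilon$-private channels and is a factor $\Theta(d)$ below the best $\varepsilon$-private measurement. The proof rests on a new shadow tomography bound for states close to the maximally mixed state.

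## I. Introduction

In the local model of differential privacy, each party randomizes its data before an analyst sees it. Quantum local differential privacy (QLDP) asks the same of a channel acting on quantum data [2]. A party often cannot know which questions will later be asked, so one privatized message should serve many of them. Without privacy, classical shadows achieve this with a number of copies that depends on the Hilbert–Schmidt norms of the observables and not on the dimension [3]. Locally private frequency estimation for classical data is similarly insensitive to the alphabet size [4]. It is natural to ask whether the two properties can be combined.

Nuradha, Bhalerao and Leditzky [1] showed that one fixed observable, known to the mechanism, requires $\Theta(\ln(1/\eta)/(\varepsilon\beta)^2)$ copies when $\varepsilon<1$ and $\delta=0$. They also introduced private classical shadows, for which they proved that

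$$
n\ge\frac{204\,B}{\beta^2}\left(\frac{e^\varepsilon+d-1}{e^\varepsilon-1+d\delta}\right)^2\ln\frac{2M}{\eta}\tag{1}
$$

copies suffice. For small $\delta$ this is exponential in the number of qubits, and they left open whether the dependence on $d$ can be improved.

Several related questions have been studied. Shi [5] constructed flagged local-Pauli shadows under a probabilistic variant of QLDP, and obtained a privacy factor of order $1/\delta$ in place of $1/\delta^2$. Butucea, Johannes and Stein [6] studied optimal estimation of an entire state from locally gentle measurements, which they relate to private measurements. The case $\delta=0$, $\varepsilon\le1$ of our first theorem is a shadow counterpart of their problem. Advantages of quantum outputs are known for classical input data [7], [8]. On the other hand, every $\varepsilon$-QLDP channel with $\varepsilon\le\ln\frac{d}{d-1}$ is entanglement-breaking [9].

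Here we settle how the cost of private shadows depends on the dimension. The answer depends on whether $\delta$ vanishes and on whether the output is classical.

### A. Main Contributions

**Classical Outputs:** We determine the optimal sample complexity up to universal constants, for all privacy parameters (Theorem 8). For $\varepsilon\le1$, the factor $d^2$ in (1) is replaced by $\min\{d,\ln(e/\delta)\}$. Our mechanism releases a random subspace that tends to contain the shadow snapshot. It applies subset selection [10], [11] after a random rotation, which allows the subset size to depend on $\delta$ in place of $d$. The matching lower bound holds for every private measurement, including those with $\delta>0$. It follows that the equivalence of pure and approximate local privacy for classical data [12] fails for measurements of quantum data (Remark 9).

**Quantum Outputs:** Under pure privacy we obtain a bound with no dependence on $d$ (Theorem 14). For $\varepsilon\le1/L$ the optimal sample complexity is $\Theta(BL/(\varepsilon\beta)^2)$. This extends the rate of [1] from one known observable to $M$ observables that the mechanism does not know. For $1/L<\varepsilon\le1$, our bounds differ by a factor $O(\varepsilon L)$. The mechanism is built from approximately randomizing channels [13], [14].

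**Shadow Tomography of Flat States:** To decode these outputs we prove a new bound for shadow tomography [15] (Proposition 13). For general states, bounded observables and accuracy $\alpha$, the best dimension-free bound that we know is $O(L\ln M/\alpha^2)$ [16], [17]. We remove the extra logarithm for states that are sufficiently close to the maximally mixed state.

## II. Notation and Preliminaries

### A. Notations

We write $\|X\|$ for the operator norm, $\operatorname{Re}X=(X+X^\dagger)/2$, and $(x)_+=\max\{x,0\}$. For an operator on $\mathbb C^N$, the normalized Hilbert–Schmidt norm is $|X|_2=(\operatorname{Tr}[X^\dagger X]/N)^{1/2}$ and the traceless part is $X^\circ=X-\operatorname{Tr}[X]I/N$. Spectral projections are written as indicators $\mathbf 1[\cdot]$. Pure states $\psi,\varphi$ are identified with rank-one projectors, and $\mathbb E_\psi$ is the Haar average. The relative entropy $D(\cdot\|\cdot)$ is in nats. The letter $C$ and the symbols $O,\Omega,\Theta$ involve only universal constants, which we do not optimize.

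A state $\omega$ on $\mathbb C^N$ is called *$\nu$-flat* if $\|N\omega-I\|\le\nu$.

### B. Quantum Local Differential Privacy

A *mechanism* is either a quantum channel with finite-dimensional output or a POVM with an arbitrary outcome space. We call the latter a *measurement mechanism*.

**Definition 1 (QLDP [2]).** A mechanism $\mathcal A$ is $(\varepsilon,\delta)$-QLDP if $\operatorname{Tr}[F\mathcal A(\rho)]\le e^\varepsilon\operatorname{Tr}[F\mathcal A(\sigma)]+\delta$ for all states $\rho,\sigma$ and all $0\le F\le I$. When $\delta=0$ we say that it is $\varepsilon$-QLDP.

For a measurement mechanism with outcome densities $f_\rho$ relative to a measure $\mu$, the condition reads

$$
\int(f_\rho-e^\varepsilon f_\sigma)_+\,d\mu\le\delta\qquad\text{for all }\rho,\sigma.\tag{2}
$$

**Definition 2 (Sample complexity).** A mechanism $\mathcal A$ on $\mathbb C^d$ *succeeds with $n$ copies* if the following holds. For every list of observables $O_1,\dots,O_M$ with $\operatorname{Tr}[O_i^2]\le B$, some measurement of $\mathcal A(\rho)^{\otimes n}$ returns estimates $\hat o_i$ such that

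$$
\Pr\Big[\max_i\big|\hat o_i-\operatorname{Tr}[O_i\rho]\big|\le\beta\Big]\ge1-\eta\qquad\text{for every }\rho .
$$

Let $n_{\rm q}^*(\varepsilon,\delta)$ be the least such $n$ over all $(\varepsilon,\delta)$-QLDP mechanisms. Let $n_{\rm c}^*(\varepsilon,\delta)$ be the least such $n$ over all $(\varepsilon,\delta)$-QLDP measurement mechanisms.

As in [1], the same mechanism acts on every copy, and the analyst knows the observables. Throughout we assume $d\ge2$, $\varepsilon>0$, $\delta\in[0,1]$, $\eta\in(0,1/4]$ and $0<\beta\le\sqrt B/5$. We put

$$
L=\ln\frac M\eta,\qquad g=\frac{(e^\varepsilon-1)^2}{e^\varepsilon},\qquad k=\min\Big\{d,\ln\frac e\delta\Big\},\qquad \Gamma=\min\Big\{1,\ \delta+\frac gk\Big\},\tag{3}
$$

with $k=d$ when $\delta=0$. Note that $k\ge1$ and $\delta\le e^{1-k}$, and that $g=\Theta(\varepsilon^2)$ for $\varepsilon\le1$.

## III. Private Classical Shadows

In this section we show that the cost of privacy for measurement mechanisms is the factor $1/\Gamma$.

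### A. Lower Bound

We begin with a reduction that holds for every mechanism. Set $t=5\beta/\sqrt B\le 1$ and $\rho_\psi=(1-t)I/d+t\psi$.

**Lemma 3.** *If $M\le2^d$ and $\mathcal A$ succeeds with $n$ copies, then*

$$
n\,\mathbb E_\psi D\big(\mathcal A(\rho_\psi)\,\|\,\mathcal A(I/d)\big)\ge L/12 .
$$

This is a standard combination of a two-point test with Fano's inequality; see Appendix A. The main step is to bound the information that a private measurement carries about a random pure state.

**Lemma 4.** *Let $\mathcal A$ be an $(\varepsilon,\delta)$-QLDP measurement mechanism. Let $f_\rho$ be its outcome density relative to $\mu=\mathcal A(I/d)$. Then*

$$
\mathbb E_\psi\int(f_\psi-1)^2\,d\mu\le C\,\Gamma .
$$

The idea is to fix an outcome and regard its likelihood as a function of $\psi$. Up to order $d$, the moments of this function are at least comparable to Gaussian moments. A large variance therefore forces violations of the likelihood-ratio constraint, and (2) allows these to have total weight only $\delta$. The full proof is in Appendix B.

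**Proposition 5.** *If $M\le2^d$, then $n^*_{\rm c}(\varepsilon,\delta)=\Omega\big(BL/(\Gamma\beta^2)\big)$.*

*Proof.* Relative entropy is at most the $\chi^2$-divergence, and $f_{\rho_\psi}-1=t(f_\psi-1)$. Lemmas 3 and 4 give $Cnt^2\Gamma\ge L/12$. ∎

### B. Upper Bound

Choose

$$
r=\max\{1,\lfloor ke^{-\varepsilon}/2\rfloor\},\qquad \lambda=\frac{e^\varepsilon-1}{e^\varepsilon-1+4k/r}.\tag{4}
$$

Then $r\le\min\{k,d/2\}$. The *random subspace mechanism* acts on one copy of $\rho$ as follows.

1. Draw a Haar-random unitary $U$ and measure $U\rho U^\dagger$ in the computational basis, obtaining $b\in\{1,\dots,d\}$.
2. With probability $\lambda$, let $J$ be a uniformly random $r$-subset of $\{1,\dots,d\}$ that contains $b$. Otherwise let $J$ be a uniformly random $r$-subset.
3. Release $(U,J)$.

Write $\Pi=\sum_{j\in J}U^\dagger|j\rangle\langle j|U$. Relative to an independent pair of Haar-random $U$ and uniform $J$, the output has density

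$$
f_\rho=1-\lambda+\lambda\,\frac dr\operatorname{Tr}[\Pi\rho].\tag{5}
$$

**Lemma 6.** *The random subspace mechanism is $(\varepsilon,\delta)$-QLDP.*

The quantity $(d/r)\operatorname{Tr}[\Pi\rho]$ can be as large as $d/r$. For each fixed $\rho$, however, it exceeds $4k/r$ so rarely that $\delta$ absorbs the excess. See Appendix C. By comparison, the mechanism of [1] has $r=1$ and calibrates its noise to the worst rotation.

**Proposition 7.** *For every $M$, we have $n^*_{\rm c}(\varepsilon,\delta)=O\big(BL/(\Gamma\beta^2)\big)$.*

To prove this, we show that

$$
\hat o=\frac{\operatorname{Tr}O}{d}+\frac{d^2-1}{\lambda(d-r)}\operatorname{Tr}[\Pi O^\circ]\tag{6}
$$

is unbiased and has variance $O(B\max\{1,k/g\})$. When $\delta$ is large, it is better to release an ordinary snapshot with probability $\delta$ and an erasure flag otherwise, as in [5]. In both cases we finish with the median of means, as in [3]. The details are in Appendix D.

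### C. Optimality

Propositions 5 and 7 together give our first main result.

**Theorem 8 (Optimal private classical shadows).** *For all $\varepsilon>0$, $\delta\in[0,1]$ and $M\le2^d$,*

$$
n_{\rm c}^*(\varepsilon,\delta)=\Theta\!\left(\frac{B\ln(M/\eta)}{\Gamma\beta^2}\right).
$$

*In particular, for $\varepsilon\le1$,*

$$
n_{\rm c}^*(\varepsilon,\delta)=\Theta\!\left(\frac{B\ln(M/\eta)}{\beta^2}\,\min\Big\{\frac d{\varepsilon^2},\ \frac{\ln(e/\delta)}{\varepsilon^2},\ \frac1\delta\Big\}\right).
$$

*The upper bounds hold for every $M$.*

When $\varepsilon\ge1+\ln\ln(e/\delta)$ we have $\Gamma=1$, so the non-private rate of [3] is recovered in every dimension.

**Remark 9 (Pure versus approximate privacy).** For classical data, a non-interactive local protocol with sufficiently small $\delta$ can be made purely private with essentially no loss of utility [12]. No such conversion exists for measurements of quantum data. Fix $\varepsilon,B,\beta,M,\eta$ and let $d$ grow. Theorem 8 gives $n_{\rm c}^*=\Theta(\ln d)$ for $\delta=d^{-10}$, but $n_{\rm c}^*=\Theta(d)$ for $\delta=0$.

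**Remark 10 (Knowing the observables).** Let $d$ be a power of two and $M=d(d+1)$. Consider the list of observables $\sqrt B\psi$, where $\psi$ runs over a complete set of mutually unbiased bases. Proposition 5 holds even for measurement mechanisms designed for this one list. Indeed, these states have pairwise overlaps at most $1/2$, so the argument of Appendix A applies with $\psi$ uniform over them. They form a 2-design [18], so the average in Lemma 4 is unchanged.

## IV. Private Shadows with Quantum Outputs

We now take $\delta=0$ and allow arbitrary channels. The analyst stores the outputs and measures them jointly once the observables are known.

### A. Lower Bound

**Proposition 11.** *If $M\le2^d$, then $n_{\rm q}^*(\varepsilon,0)\ge BL/(300\,g\beta^2)$.*

*Proof.* Let $\sigma=\mathcal A(I/d)$ and work on its support. By privacy, $\mathcal A(\psi)=\sigma^{1/2}X\sigma^{1/2}$ with $e^{-\varepsilon}I\le X\le e^\varepsilon I$ and $\operatorname{Tr}[\sigma X]=1$. From $(e^\varepsilon I-X)(X-e^{-\varepsilon}I)\ge0$ we get $\operatorname{Tr}[\sigma(X-I)^2]\le e^\varepsilon+e^{-\varepsilon}-2=g$. For $\omega=\mathcal A(\rho_\psi)$, comparison with the Petz–Rényi divergence of order two gives

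$$
D(\omega\|\sigma)\le\operatorname{Tr}[\omega^2\sigma^{-1}]-1=t^2\operatorname{Tr}[\sigma(X-I)^2]\le t^2g .
$$

For a measurement mechanism the same computation applies with $X=f_\psi$. Lemma 3 completes the proof. ∎

### B. Upper Bound

We use a theorem of Aubrun [14, Theorem 1], which sharpens a result of Hayden, Leung, Shor and Winter [13]. There is a universal integer $C_0$ such that, in every dimension $q$, some unitaries $V_1,\dots,V_{C_0q}$ satisfy

$$
\Big\|\mathcal R(\rho)-\frac Iq\Big\|\le\frac1{2q}\ \text{ for all states }\rho,\qquad\text{where }\ \mathcal R(X)=\frac1{C_0q}\sum_jV_jXV_j^\dagger .\tag{7}
$$

Let $q$ be the least power of two with $q\ge\max\{d,2C_0\}$. Embed $\mathbb C^d$ in $\mathbb C^q$ and extend the observables by zero. Let $\mathcal C$ be the Clifford group on $\mathbb C^q$, modulo phases. For $\varepsilon\le1$, put $\nu=\tanh(\varepsilon/2)\in[\varepsilon/3,\varepsilon/2]$ and define

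$$
\mathcal A_\nu(\rho)=\frac1{|\mathcal C|}\sum_{U\in\mathcal C}|U\rangle\langle U|\otimes\Big[(1-2\nu)\frac Iq+2\nu\,\mathcal R(U\rho U^\dagger)\Big].\tag{8}
$$

**Lemma 12.** *Every output of $\mathcal A_\nu$ is $\nu$-flat, and $\mathcal A_\nu$ is $\varepsilon$-QLDP. Moreover, there is a number $\gamma\ge1/(2C_0)$ with the following property. For each observable $O$ with $\operatorname{Tr}[O^2]\le B$, there is an output observable $G$ such that $|G|_2\le1$ and*

$$
\operatorname{Tr}[G\mathcal A_\nu(\rho)]=2\nu\sqrt{\gamma/B}\;\operatorname{Tr}[O^\circ\rho]\qquad\text{for all }\rho .
$$

Privacy comes from (7). The bound on $\gamma$ comes from the small number of Kraus operators of $\mathcal R$, which limits how strongly $\mathcal R$ can contract on average. See Appendix E.

It remains to estimate $M$ non-commuting observables of a flat state.

**Proposition 13 (Shadow tomography of flat states).** *Let $0<\alpha\le\nu\le1/2$, and let $G_1,\dots,G_M$ be observables on $\mathbb C^N$ with $|G_i|_2\le1$. There is a measurement on*

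$$
n=O\!\left(\frac{L(1+\nu L)}{\alpha^2}\right)
$$

*copies that, for every $\nu$-flat state $\omega$, estimates all $\operatorname{Tr}[G_i\omega]$ to accuracy $\alpha$ with probability at least $1-\eta$.*

The proof first passes to a prior distribution by the minimax theorem. This step is due to Harrow and Winter [19] for state discrimination, and it underlies the recent shadow tomography bounds [16], [17], which use the pretty good measurement. We instead define the measurement by a Lyapunov equation, of the kind that appears in Personick's estimator [20]. That equation is linear in the average state, so we can test it against an exponential weight one prior state at a time, in the spirit of Combes and Thomas [21]. The problem then reduces to showing that a certain Jordan product is almost positive, which follows from flatness. Appendix F contains the complete proof.

### C. Optimality

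**Theorem 14 (Dimension-free shadows under pure privacy).** *For $\varepsilon\le1$ and every $M$,*

$$
n_{\rm q}^*(\varepsilon,0)=O\!\left(\frac{BL(1+\varepsilon L)}{\varepsilon^2\beta^2}\right).
$$

*If also $\varepsilon\le1/L$ and $M\le2^d$, then*

$$
n_{\rm q}^*(\varepsilon,0)=\Theta\!\left(\frac{B\ln(M/\eta)}{\varepsilon^2\beta^2}\right)\qquad\text{and}\qquad\frac{n_{\rm c}^*(\varepsilon,0)}{n_{\rm q}^*(\varepsilon,0)}=\Theta(d).
$$

*Proof.* Use $\mathcal A_\nu$ and the observables of Lemma 12. Apply Proposition 13 with $\alpha=\nu\beta/\sqrt{C_0B}\le\nu$. Dividing the estimates by $2\nu\sqrt{\gamma/B}$ gives each $\operatorname{Tr}[O_i^\circ\rho]$ with error at most $\beta/(2\sqrt{\gamma C_0})\le\beta$. Adding the known number $\operatorname{Tr}[O_i]/q$ proves the first claim. The other claims follow from Proposition 11 and Theorem 8. ∎

The separation persists for arbitrarily small $\varepsilon$, where $\mathcal A_\nu$ is entanglement-breaking by [9]. In that range the channel can be implemented by measuring and preparing a state. Only the prepared state is released, so the intermediate measurement need not be private.

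**Communication Cost:** Both privacy proofs treat $U$ as part of the output, so $U$ may be public randomness. The random subspace mechanism then sends at most $r\lceil\log_2d\rceil$ bits, where $r\le\ln(e/\delta)$. The channel $\mathcal A_\nu$ sends $\log_2q=\log_2d+O(1)$ qubits.

Table I collects the bounds.

*Table I. Factor multiplying $BL/\beta^2$, up to constants, for $\varepsilon\le1$ and $M\le2^d$.*

| Setting | Upper bound from [1] | Upper bound here | Lower bound here |
|---|---|---|---|
| Classical output, $\delta=0$ | $d^2/\varepsilon^2$ | $d/\varepsilon^2$ | $d/\varepsilon^2$ |
| Classical output, $\delta>0$ | $\min\{d^2/\varepsilon^2,1/\delta^2\}$ | $\min\{k/\varepsilon^2,1/\delta\}$ | $\min\{k/\varepsilon^2,1/\delta\}$ |
| Quantum output, $\delta=0$ | $d^2/\varepsilon^2$ | $(1+\varepsilon L)/\varepsilon^2$ | $1/\varepsilon^2$ |

## V. Conclusion and Future Work

We have determined the sample complexity of private classical shadows for all privacy parameters. Under pure privacy with $\varepsilon\le1$, classical outputs cost a factor $d$. Allowing $\delta>0$ caps this factor at $\ln(e/\delta)$, and allowing quantum outputs removes it.

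Three questions remain open. First, we do not know whether the factor $1+\varepsilon L$ in Theorem 14 is necessary. Second, that theorem concerns sample complexity only: neither $\mathcal R$ nor the minimax measurement comes with an efficient implementation. Third, our lower bounds assume that the same mechanism acts on every copy, and it would be useful to extend them to interactive protocols.

## Appendix

### A. Proof of Lemma 3

Write $\bar D=\mathbb E_\psi D(\mathcal A(\rho_\psi)\|\mathcal A(I/d))$.

Fix $\psi$. The expectations of $\sqrt B\psi$ in $\rho_\psi$ and in $I/d$ differ by $5\beta(1-1/d)>2\beta$. The estimator therefore distinguishes these states with both error probabilities at most $\eta$. Data processing, followed by averaging over $\psi$, gives

$$
n\bar D\ge(1-2\eta)\ln\frac{1-\eta}{\eta}\ge\frac38\ln\frac1\eta .\tag{9}
$$

Here we used $1-\eta\ge3/4\ge\eta^{1/4}$.

Next let $M'=\lceil M/8\rceil$ and draw independent Haar-random states $\psi_1,\dots,\psi_{M'}$. Use the observables $O_i=\sqrt B\psi_i$, padded with zeros, and the input $\rho_{\psi_j}$ for a uniformly random $j$. Then

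$$
\operatorname{Tr}[O_i\rho_{\psi_j}]=\sqrt B(1-t)/d+5\beta\operatorname{Tr}[\psi_i\psi_j].
$$

For $i\ne j$, the overlap exceeds $1/2$ with probability $2^{1-d}$. All these overlaps are therefore at most $1/2$, except with probability $(M'-1)2^{1-d}\le1/4$. Hence the largest of the $M'$ estimates identifies $j$ with probability at least $1/2$.

For each fixed list, the Holevo information about $j$ is at most $\frac n{M'}\sum_jD(\mathcal A(\rho_{\psi_j})\|\mathcal A(I/d))$. Fano's inequality, averaged over the list, gives

$$
n\bar D\ge\tfrac12\ln M'-\ln2\ge\tfrac12\ln M-\tfrac52\ln2 .
$$

Since $2\ln2\le\ln(1/\eta)$, we obtain $L\le2n\bar D+\frac72\ln(1/\eta)$. By (9), this is at most $12n\bar D$. ∎

### B. Proof of Lemma 4

By the Radon–Nikodym theorem, $f_\rho(y)=\operatorname{Tr}[E_y\rho]$ with $E_y\ge0$ and $\operatorname{Tr}E_y=d$. Put $Q_y(\psi)=f_\psi(y)-1$ and

$$
s_y^2=\mathbb E_\psi Q_y^2=\frac{\operatorname{Tr}[(E_y-I)^2]}{d(d+1)}\le\frac{\|E_y\|}{d}\le1 .\tag{10}
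$$

It suffices to prove $\int s_y^2\,d\mu\le C(\delta+g/k)$. Comparing $\psi$ with $I/d$ in (2) gives

$$
\int(f_\psi-e^\varepsilon)_+\,d\mu\le\delta,\qquad\int(1-e^\varepsilon f_\psi)_+\,d\mu\le\delta .\tag{11}
$$

**The case $\varepsilon>1$.** Put $b_y=\|E_y\|/d$, and suppose that $b_y\ge4e^\varepsilon/k$. Let $w$ be the squared overlap of $\psi$ with a top eigenvector of $E_y$. Then $f_\psi(y)\ge db_yw$ and $\Pr[w>x]=(1-x)^{d-1}$. With $x_0=e^\varepsilon/(db_y)\le k/(4d)\le1/4$, we get

$$
\mathbb E_\psi(f_\psi(y)-e^\varepsilon)_+\ge b_y(1-x_0)^d\ge b_ye^{-k/2}.
$$

By (11), the integral of $b_y$ over these outcomes is at most $e^{k/2}\delta\le e^{1-k/2}\le2/k$. Now (10) gives $\int s_y^2\,d\mu\le(4e^\varepsilon+2)/k\le Cg/k$.

**The case $\varepsilon\le1$.** Put $a=e^\varepsilon-1$. Since $1-a\le e^{-\varepsilon}$, we have $(-Q_y-a)_+\le(1-e^\varepsilon f_\psi(y))_+$. Thus (11) implies

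$$
\int\mathbb E_\psi(|Q_y|-a)_+\,d\mu\le2\delta .\tag{12}
$$

Fix $y$ and an even integer $p$ with $2\le p\le d$. In this proof, $\|\cdot\|_p$ is the $L^p$ norm of a random variable. Let $h\in\mathbb R^d$ list the eigenvalues of $E_y-I$, so that $\sum_jh_j=0$ and $|h|\ge ds_y$. Let $\xi_1,\dots,\xi_d$ be independent standard exponential variables, and put $R=\sum_j\xi_j$ and $Y=\sum_jh_j\xi_j$. Then $Y/R$ has the law of $Q_y$ and is independent of $R$. Hence $\|Q_y\|_p=\|Y\|_p/\|R\|_p$, and $\|R\|_p\le2d$.

The difference of two independent standard exponentials has the law of $\sqrt{2\xi}\,\zeta$, with $\xi$ exponential and $\zeta$ an independent standard normal. For an independent copy $Y'$ of $Y$, Jensen's inequality gives

$$
\mathbb E(Y-Y')^p=(p-1)!!\;\mathbb E\Big(2\sum_jh_j^2\xi_j\Big)^{p/2}\ge\Big(\frac p{2e}\Big)^{p/2}(2|h|^2)^{p/2}.
$$

Since $\|Y-Y'\|_p\le2\|Y\|_p$, it follows that $\|Q_y\|_p\ge s_y\sqrt p/7$.

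The variable $Y=\sum_j h_j(\xi_j-1)$ lies in the second Wiener chaos. Gaussian hypercontractivity [22] gives $\|Y\|_{2p}\le\frac{2p-1}{p-1}\|Y\|_p\le3\|Y\|_p$. Therefore $\|Q_y\|_{2p}\le3\|Q_y\|_p$, and the Paley–Zygmund inequality yields

$$
\Pr\big[|Q_y|\ge\tfrac12\|Q_y\|_p\big]\ge\tfrac9{16}\,9^{-p}.
$$

Let $A_p=\{y:s_y\ge28a/\sqrt p\}$. On $A_p$ we have $\|Q_y\|_p\ge\max\{4a,s_y\}$, so $\mathbb E_\psi(|Q_y|-a)_+\ge s_y9^{-p}/8$. By (12),

$$
\int_{A_p}s_y\,d\mu\le16\cdot9^p\,\delta .
$$

Split the outcomes into $A_2$, $A_p\setminus A_2$ and the complement of $A_p$. Using $s_y\le1$ on the first set and $s_y\le20a$ on the second, we get

$$
\int s_y^2\,d\mu\le C\Big(\delta+9^pa\delta+\frac{a^2}p\Big).\tag{13}
$$

If $\delta\ge a^2$ or $k<18$, take $p=2$. Then (13) is at most $C(\delta+a^2/k)$.

Otherwise take $p=2\lfloor k/18\rfloor\in[k/18,k/9]$. Then $9^p\le e^{k/4}$ and $\delta\le a\sqrt\delta\le ae^{(1-k)/2}$. Hence $9^pa\delta\le a^2e^{1/2-k/4}\le Ca^2/k$, and the same bound follows. Finally, $a^2=e^\varepsilon g\le eg$. ∎

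### C. Proof of Lemma 6

Let $X=(d/r)\operatorname{Tr}[\Pi\rho]$ for a Haar-random projector $\Pi$ of rank $r$. By (4), (5) and $f_\sigma\ge1-\lambda$,

$$
f_\rho-e^\varepsilon f_\sigma\le\lambda X-(e^\varepsilon-1)(1-\lambda)=\lambda(X-4k/r).
$$

If $k=d$, the right side is negative, and (2) holds.

Otherwise $k=\ln(e/\delta)$. For pure $\rho$, the variable $\operatorname{Tr}[\Pi\rho]$ has the $\mathrm{Beta}(r,d-r)$ law, so $\mathbb E(rX)^j\le r(r+1)\cdots(r+j-1)$. Summing the exponential series gives $\mathbb Ee^{rX/2}\le2^r$. This extends to mixed $\rho$ by convexity. Since $(x)_+\le e^{rx/2}$ and $r\le k$,

$$
\mathbb E(X-4k/r)_+\le2^re^{-2k}\le e^{-k}\le\delta .\qquad∎
$$

### D. Proof of Proposition 7

For traceless Hermitian $X,X'$ and Haar-random $\Pi$ of rank $r$,

$$
\mathbb E\operatorname{Tr}[\Pi X]=0,\qquad\mathbb E\big[\operatorname{Tr}[\Pi X]\operatorname{Tr}[\Pi X']\big]=\frac{r(d-r)}{d(d^2-1)}\operatorname{Tr}[XX'].\tag{14}
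$$

Unitary invariance gives this form. Summing over an orthonormal basis of traceless operators determines the constant. By (5) and (14), the mean of $\operatorname{Tr}[\Pi O^\circ]$ under the mechanism is $\lambda\frac{d-r}{d^2-1}\operatorname{Tr}[O^\circ\rho]$. Hence (6) is unbiased.

We bound the second moment in each branch of step 2. In the uniform branch, (14) bounds it by $rB/d^2$. In the other branch, $\Pi=\varphi+\Pi'$. Here $\varphi=U^\dagger|b\rangle\langle b|U$ has density $d\operatorname{Tr}[\varphi\rho]$ relative to Haar measure. Given $\varphi$, the projector $\Pi'$ is Haar-random of rank $r-1$ on $\varphi^\perp$. The third Haar moment gives

$$
\mathbb E\operatorname{Tr}[\varphi O^\circ]^2=\frac{\operatorname{Tr}[(O^\circ)^2]+2\operatorname{Tr}[\rho(O^\circ)^2]}{(d+1)(d+2)}\le\frac{3B}{(d+1)(d+2)} .\tag{15}
$$

Given $\varphi$, the variable $\operatorname{Tr}[\Pi O^\circ]$ has mean $\frac{d-r}{d-1}\operatorname{Tr}[\varphi O^\circ]$. Its conditional variance is zero if $r=1$. If $r\ge2$, it is at most $\frac{(r-1)B}{d(d-1)}$, by (14) in dimension $d-1$. So the second moment is at most $\frac{(r+2)B}{d(d-1)}\le 6rB/d^2$ in both branches.

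Since $r\le d/2$, the coefficient in (6) is at most $2d/\lambda$, and $\operatorname{Var}\hat o\le24Br/\lambda^2$. Using $ke^{-\varepsilon}/4\le r\le1+ke^{-\varepsilon}/2$ and $g\le e^\varepsilon$, we find

$$
\frac r{\lambda^2}\le2r+\frac{32k^2}{r(e^\varepsilon-1)^2}\le2+\frac{129\,k}{g}.
$$

For $\delta>0$, consider also the mechanism that releases $\varphi$ with probability $\delta$ and a flag otherwise. Its output laws are within total variation $\delta$ of each other, so it is $(\varepsilon,\delta)$-QLDP. Estimate $\operatorname{Tr}[O^\circ\rho]$ by $(d+1)\operatorname{Tr}[\varphi O^\circ]/\delta$ when $\varphi$ is released, and by $0$ otherwise. This estimator is unbiased, and its variance is at most $3B/\delta$ by (15).

The better of the two variance bounds is at most $V=CB/\Gamma$, and the choice does not depend on $O$. By Chebyshev's inequality, the mean of $\lceil4V/\beta^2\rceil$ samples is $\beta$-accurate with probability at least $3/4$. By Hoeffding's inequality, the median of $\lceil8L\rceil$ such means fails with probability at most $\eta/M$. A union bound over the observables completes the proof. ∎

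### E. Proof of Lemma 12

The output dimension is $N=|\mathcal C|q$. Equations (7) and (8) give $\|N\mathcal A_\nu(\rho)-I\|\le\nu$. Hence $\mathcal A_\nu(\rho)\le\frac{1+\nu}{1-\nu}\mathcal A_\nu(\sigma)=e^\varepsilon\mathcal A_\nu(\sigma)$ for all $\rho,\sigma$.

The Clifford group is a unitary 2-design [23]. For traceless Hermitian $X,X'$ we therefore have

$$
q\,\mathbb E_U\operatorname{Tr}\big[\mathcal R(UXU^\dagger)\mathcal R(UX'U^\dagger)\big]=\gamma\operatorname{Tr}[XX'],\qquad\gamma=\frac q{q^2-1}\sum_a\operatorname{Tr}[\mathcal R(P_a)^2],\tag{16}
$$

where $(P_a)$ is an orthonormal basis of traceless Hermitian operators.

The Choi matrix of $\mathcal R$ has trace $q$ and rank at most $C_0q$. Its squared Hilbert–Schmidt norm is thus at least $q/C_0$. Because $\mathcal R$ is unital, this squared norm equals $1+\sum_a\operatorname{Tr}[\mathcal R(P_a)^2]$. Hence $\gamma\ge(q/C_0-1)/q\ge1/(2C_0)$.

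Now set

$$
G=\frac q{\sqrt{\gamma B}}\sum_{U\in\mathcal C}|U\rangle\langle U|\otimes\mathcal R(UO^\circ U^\dagger).
$$

Taking $X=X'=O^\circ$ in (16) gives $|G|_2^2=\operatorname{Tr}[(O^\circ)^2]/B\le1$. Each block of $G$ is traceless and $\mathcal R$ is unital. Taking $X=O^\circ$ and $X'=\rho^\circ$ in (16) therefore gives the stated expectation. ∎

### F. Proof of Proposition 13

We first prove the estimate on Jordan products. We then construct a measurement that makes one binary decision per observable, and finally iterate it. Throughout, $0<\nu\le1/2$ and $c_0=10^{-5}$.

We use Bernstein's inequality in the following form. If independent centered variables are bounded by $b$ in absolute value and have total variance at most $V$, then their sum exceeds $x>0$ with probability at most $\exp\big(-\frac{x^2/2}{V+bx/3}\big)$.

**Lemma 15.** *Let $\omega$ be $\nu$-flat, and let $1\le\ell\le\min\{u,1/\nu\}$. Let $H$ be Hermitian with*

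$$
\operatorname{Tr}[\omega H]=0,\qquad n|H|_2^2\le c_0\ell^2/u,\qquad\|H\|\le c_0\ell/u .
$$

*Then $(\operatorname{Tr}[\omega e^H])^n\le e^\ell$, and there is $Z\ge0$ with $\operatorname{Tr}Z\le e^{-u}$ such that*

$$
\operatorname{Re}\big[(e^H\omega)^{\otimes n}\big]\ge\tfrac12e^{-\ell}\omega^{\otimes n}-Z .
$$

*Proof.* Write $v=|H|_2$ and $h=\|H\|$. The hypotheses imply

$$
h\le c_0,\qquad nv^2\le c_0\ell,\qquad\nu h\le c_0/u,\qquad n\nu^2v^2\le c_0/u .
$$

Let $m=\operatorname{Tr}[\omega e^H]$. Since $1+x\le e^x\le1+x+x^2$ for $|x|\le1$, we have $1\le m\le1+\frac32v^2$. This proves $m^n\le e^\ell$.

*Factorization.* Put $w=N\omega$, so that $\|w^{\pm1/2}-I\|\le\nu$. Define Hermitian operators $P,Q$ by

$$
P+iQ=\omega^{-1/2}e^H\omega^{1/2}=I+w^{-1/2}(e^H-I)w^{1/2}.
$$

In each of the norms $\|\cdot\|$ and $|\cdot|_2$, the operator $e^H-I$ has at most twice the norm of $H$. The operator $P+iQ-e^H$ then has at most $6\nu$ times the norm of $H$. It follows that $\frac12I\le P\le\frac32I$ and, with $T=P^{-1/2}QP^{-1/2}$,

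$$
\|P-I\|\le5h,\qquad|P-I|_2\le5v,\qquad\|T\|\le12\nu h,\qquad|T|_2\le12\nu v .
$$

The number $\operatorname{Tr}[\omega(P+iQ)]=m$ is real, so $\operatorname{Tr}[\omega P]=m$ and $\operatorname{Tr}[\omega Q]=0$.

Let $W=(P^{1/2}\omega^{1/2})^{\otimes n}$, and let a subscript $j$ indicate action on copy $j$. Then

$$
(e^H\omega)^{\otimes n}=W^\dagger(I+iT)^{\otimes n}W,\qquad(I+iT)^{\otimes n}=Ae^{i\Phi},
$$

where $A=\prod_j(I+T_j^2)^{1/2}\ge I$ and $\Phi=\sum_j\arctan T_j$ commute. Since $\cos1>1/2$,

$$
\operatorname{Re}\big[(e^H\omega)^{\otimes n}\big]\ge\tfrac12W^\dagger W-Z_1,\qquad Z_1=\tfrac32W^\dagger A\,\mathbf 1[|\Phi|>1]\,W .\tag{17}
$$

*The phase.* Let $\tilde\omega=P^{1/2}\omega P^{1/2}/m\le\frac9{4N}I$. In the state $\tilde\omega^{\otimes n}=WW^\dagger/m^n$, the $T_j$ are independent random variables. They have mean $\operatorname{Tr}[\omega Q]/m=0$ and second moment at most $324\nu^2v^2$. As $|\arctan x-x|\le x^2$, we have $|\mathbb E\Phi|\le324c_0\le1/2$. Bernstein's inequality with $V=324c_0/u$ and $b=24c_0/u$ gives

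$$
\Pr[|\Phi|>1]\le2e^{-u/(2624c_0)}\le e^{-10u}.
$$

Also $\mathbb EA^2\le(1+324\nu^2v^2)^n\le e$. By Cauchy–Schwarz, $\operatorname{Tr}Z_1\le\frac32m^ne^{1/2}e^{-5u}\le\frac12e^{-u}$.

*The modulus.* Let $\Lambda=\sum_j\ln P_j$ and $\Omega=\omega^{\otimes n}$. Then

$$
W^\dagger W=\Omega^{1/2}e^\Lambda\Omega^{1/2}\ge e^{-\ell}\Omega-Z_2,\qquad Z_2=\Omega^{1/2}\,\mathbf 1[\Lambda<-\ell]\,\Omega^{1/2}.\tag{18}
$$

For $|x|\le1/2$ we have $\ln(1+x)\ge x-x^2$ and $|\ln(1+x)|\le2|x|$. In the state $\Omega$, the variable $\Lambda$ therefore has mean at least $n(m-1)-38nv^2\ge-\ell/2$. Bernstein's inequality with $V=150c_0\ell^2/u$ and $b=20c_0\ell/u$ gives $\operatorname{Tr}Z_2=\Pr[\Lambda<-\ell]\le e^{-u}$.

By (17) and (18), the lemma holds with $Z=Z_1+\frac12Z_2$. ∎

**Lemma 16.** *Let $|G_i|_2\le1$ and $c_i\in\mathbb R$ for $i=1,\dots,M$. Let $u_0\ge\max\{1,\ln(2M)\}$ and $\ell=\min\{u_0,1/\nu\}$, and suppose that $n\alpha^2\ge10^{10}u_0$. Let $\mathcal W$ be the set of $\nu$-flat states with $|\operatorname{Tr}[G_i\omega]-c_i|\le2\alpha$ for all $i$.*

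*There is a POVM on $n$ copies, with outcomes in $\{\pm1\}^M$, that has the following property. For every $\omega\in\mathcal W$ and every $i$ with $|\operatorname{Tr}[G_i\omega]-c_i|\ge\alpha$, the $i$-th output differs from the sign of $\operatorname{Tr}[G_i\omega]-c_i$ with probability at most $e^{-2\ell}$.*

*Proof.* The POVMs form a compact convex set, and the error probability is affine in the POVM. By the minimax theorem [24], it suffices to bound the average error under an arbitrary finitely supported prior $(\pi_x)$ on admissible pairs $x=(\omega_x,i_x)$. The POVM may now depend on this prior.

*The measurement.* Put $\Omega_x=\omega_x^{\otimes n}$, $S=\sum_x\pi_x\Omega_x>0$ and $\mathcal J(X)=(SX+XS)/2$. Define

$$
E_x=\mathcal J^{-1}(\pi_x\Omega_x)=2\pi_x\int_0^\infty e^{-sS}\,\Omega_x\,e^{-sS}\,ds .
$$

Then $E_x\ge0$ and $\sum_xE_x=\mathcal J^{-1}(S)=I$. On outcome $y$, report the signs of $\operatorname{Tr}[G_i\omega_y]-c_i$, counting zero as positive. The map $\mathcal J$ is self-adjoint for the trace inner product. The joint probability of input $x$ and outcome $y$ is therefore

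$$
\pi_x\operatorname{Tr}[\Omega_xE_y]=\operatorname{Tr}[\mathcal J(E_x)E_y]=\pi_y\operatorname{Tr}[E_x\Omega_y].\tag{19}
$$

*Truncation.* Let $\tilde G_i=G_i\,\mathbf 1[|G_i|\le4\nu/\alpha]$. For $\nu$-flat states $\omega,\omega'$,

$$
\big|\operatorname{Tr}[(G_i-\tilde G_i)(\omega-\omega')]\big|\le\frac{2\nu}N\cdot\frac{\alpha\operatorname{Tr}[G_i^2]}{4\nu}\le\frac\alpha2 .
$$

Set $K_x=\tilde G_{i_x}$ if $\operatorname{Tr}[G_{i_x}\omega_x]\le c_{i_x}-\alpha$, and $K_x=-\tilde G_{i_x}$ otherwise. Let $\Delta_{xy}=\operatorname{Tr}[K_x(\omega_y-\omega_x)]$. We always have $\Delta_{xy}\le5\alpha$. If outcome $y$ is an error for input $x$, then $\Delta_{xy}\ge\alpha/2$.

*The exponential weight.* Set $z=12\ell/(n\alpha)$ and $u=61u_0$. For $K\in\{\pm\tilde G_i\}$, define $H_{y,K}=z(K-\operatorname{Tr}[K\omega_y]I)$. Then $|H_{y,K}|_2\le3z$ and $\|H_{y,K}\|\le8z\nu/\alpha$, so

$$
n|H_{y,K}|_2^2\le\frac{1296\,\ell^2}{n\alpha^2}\le\frac{c_0\ell^2}u,\qquad\|H_{y,K}\|\le\frac{96\,\nu\ell}{n\alpha^2}\le\frac{c_0\ell}u .
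$$

Lemma 15 thus applies to $\omega_y$ and $H_{y,K}$. Denote its error operator by $Z_{y,K}$.

Let $F_x=(e^{H_{x,K_x}})^{\otimes n}$. Then $\operatorname{Tr}[F_x\Omega_x]\le e^\ell$ and $F_x\Omega_y=e^{zn\Delta_{xy}}(e^{H_{y,K_x}}\omega_y)^{\otimes n}$. Using the self-adjointness of $\mathcal J$ again,

$$
\begin{aligned}
e^\ell&\ge\sum_x\operatorname{Tr}[F_x\mathcal J(E_x)]=\sum_x\operatorname{Tr}[E_x\mathcal J(F_x)]=\sum_{x,y}\pi_y\operatorname{Tr}\big[E_x\operatorname{Re}(F_x\Omega_y)\big]\\
&\ge\sum_{x,y}\pi_y\,e^{zn\Delta_{xy}}\Big(\tfrac12e^{-\ell}\operatorname{Tr}[E_x\Omega_y]-\operatorname{Tr}[E_xZ_{y,K_x}]\Big).
\end{aligned}\tag{20}
$$

The exponent $zn\Delta_{xy}$ is always at most $60\ell$, and it is at least $6\ell$ on errors. Since $K_x$ takes at most $2M$ values and $\sum_xE_x=I$, we have $\sum_x\operatorname{Tr}[E_xZ_{y,K_x}]\le2Me^{-u}$ for every $y$. By (19) and (20), the average error $P_{\rm err}$ satisfies

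$$
\tfrac12e^{5\ell}P_{\rm err}\le e^\ell+2Me^{60\ell-u}\le e^\ell+1 .
$$

Hence $P_{\rm err}\le4e^{-4\ell}\le e^{-2\ell}$. ∎

*Proof of Proposition 13.* Put $\alpha_j=(4/3)^j\alpha/2$, and let $j_*\ge0$ be the least index with $\alpha_{j_*}\ge\nu/2$. Then $\alpha_j\le\nu$ for all $j\le j_*$. We run stages $j=j_*,\dots,0$ on fresh copies. Stage $j$ starts from intervals $[c_i-2\alpha_j,c_i+2\alpha_j]$ that contain $\operatorname{Tr}[G_i\omega]$. For the first stage take $c_i=\operatorname{Tr}[G_i]/N$, since $|\operatorname{Tr}[G_i\omega]-c_i|\le\nu|G_i|_2\le2\alpha_{j_*}$.

At stage $j$, let $u_j=\ln(2^{j+1}M/\eta)$ and $\ell_j=\min\{u_j,1/\nu\}$. Apply Lemma 16, with $(\alpha_j,u_j)$ in place of $(\alpha,u_0)$, to each of $R_j=\lceil4u_j/\ell_j\rceil$ independent blocks. Take a majority vote for each $i$. Whenever $|\operatorname{Tr}[G_i\omega]-c_i|\ge\alpha_j$, the vote is wrong or tied with probability at most

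$$
2^{R_j}e^{-\ell_jR_j}\le e^{-\ell_jR_j/4}\le e^{-u_j}.
$$

Keep $[c_i-\alpha_j,c_i+2\alpha_j]$ if the vote is positive, and $[c_i-2\alpha_j,c_i+\alpha_j]$ otherwise. If $|\operatorname{Tr}[G_i\omega]-c_i|<\alpha_j$, both choices contain the true value. The new intervals have length $3\alpha_j=4\alpha_{j-1}$, as the next stage requires.

After stage $0$, the midpoints are accurate to within $3\alpha/4$, except with probability at most $\sum_jMe^{-u_j}\le\eta$. Each block in stage $j$ has $O(u_j/\alpha_j^2)$ copies, and $R_j=O(1+\nu u_j)$. Since $u_j\le(j+2)L$, the total number of copies is at most

$$
C\sum_{j=0}^{j_*}\frac{u_j(1+\nu u_j)}{\alpha_j^2}\le\frac{4C\,L(1+\nu L)}{\alpha^2}\sum_{j\ge0}(j+2)^2\Big(\frac9{16}\Big)^j=O\!\left(\frac{L(1+\nu L)}{\alpha^2}\right).\qquad∎
$$
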